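\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\bm{x}}
\newcommand{\z}{\bm{z}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\GEX}{\mathcal{G}_{EX}}

\title{Human vs.\ Generative AI in Content Creation:\\ Sharp Equilibrium Thresholds for All Scaling Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao, Li, Nekipelov, Wang and Xu model the competition between human creators and generative AI (GenAI) as a generalized Tullock contest. They prove that it is strictly monotone and has a unique pure Nash equilibrium if, on every topic, the difference $\beta$ between the convergence rate of GenAI and the growth rate of user traffic is nonnegative. We extend this theorem to the whole range $\beta\in[-1,1]$. Both conclusions hold once costs are convex in the $\rho$-th powers of the outputs, with monotonicity measured in those variables, for all $\rho$ above an explicit threshold. The threshold equals $1$ for $\beta\ge0$, is within $1/128$ of $1-\beta$ for $\beta<0$, and is optimal for every number of creators. We also find the exact thresholds for existence, for every number of creators and topics. In particular, for every $\beta<0$ there are smooth, increasing, convex costs with no pure equilibrium.
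\end{abstract}

\section{Introduction}

In December 2023, The New York Times sued OpenAI and Microsoft, arguing that models trained on its articles were competing with it for readers. The dispute shows what is unusual about generative AI (GenAI) as a competitor: its strength comes from the work of its rivals.

\citet{yao2024} built this feedback into a contest. If humans create a total body $s$ of content on a topic, GenAI creates an amount proportional to $s^{\tilde\beta}$, and both sides share an audience proportional to $s^{\tilde\gamma}$, with $\tilde\beta,\tilde\gamma\in[0,1]$. Their main theorem says that this market has a unique stable outcome for arbitrary convex costs, provided that $\beta=\tilde\beta-\tilde\gamma\ge0$ on every topic.

This leaves out half of the parameter square, namely the markets in which the audience responds to new human content more strongly than GenAI does. Such markets have increasing returns. The traffic earned by a unit of content initially \emph{rises} with $s$, utilities need not be concave, and the original proof does not apply. Does an equilibrium still exist, and is it still unique?

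We show that the answer depends on how fast the marginal cost of creation rises. Call a cost $\rho$-convex if it is convex in the $\rho$-th powers of the outputs. We make three contributions.
\begin{enumerate}
\item \textbf{Uniqueness on the whole range.} For each $n$ and $\beta\in[-1,1]$ we find the threshold $\rho_n^*(\beta)$ above which $\rho$-convex costs guarantee a unique equilibrium among $n$ creators, for any number of topics. Since $\rho^*_n(\beta)=1$ for $\beta\geq0$, no extra curvature is needed in the known range.
\item \textbf{Exact thresholds for existence.} For all numbers of creators and topics we determine when $\rho$-convexity guarantees an equilibrium. Ordinary convexity does so only if $\beta\ge0$ on every topic.
\item \textbf{Techniques.} We reduce monotonicity to four extreme cases of a single quadratic form. For one topic, we prove existence in a range where best responses can jump and the game is neither concave nor supermodular.
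\end{enumerate}
Table~\ref{tab} summarizes the thresholds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & an equilibrium exists & exactly one equilibrium exists\\
\midrule
one topic & $\rho\ge1+\kappa_0$ (Theorem~\ref{thm:1d}) & $\rho>1-\beta$ (Theorem~\ref{thm:1d})\\
several topics & $\rho\ge1-\beta$ (Theorem~\ref{thm:exist}) & $\rho\ge\rho_n^*(\beta)$ (Theorems~\ref{thm:main} and~\ref{thm:sharp})\\
\bottomrule
\end{tabular}
\caption{Guarantees for all $\rho$-convex costs when $\beta<0$. The constant $\kappa_0\in(0,-\beta)$ is given in \eqref{eq:k0}. The last inequality must be strict at $\beta=-1$, and it is necessary for $n$ or more identical topics. The other three conditions are always necessary.}
\label{tab}
\end{table}

\section{Related Work}

The closest result is Theorem~1 of \citet{yao2024}, which verifies the diagonal strict concavity condition of \citet{rosen1965} for $\beta\geq 0$. Subsequent work has mostly changed the model. \citet{esmaeili2024} study a single human player facing GenAI. \citet{keinan2025} let creators withhold training data, and use Rosen's condition to prove uniqueness when sharing is enforced. Their main model has one topic and GenAI quality linear in the data, that is, $\tilde\beta=1$. We know of no earlier treatment of the game of \citet{yao2024} with $\beta<0$.

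The game is also a multi-market Cournot oligopoly whose inverse demand is not decreasing when $\beta<0$. For decreasing demand, \citet{abolhassani2014} and \citet{hajiaghayi2026} relate monotonicity to the curvature of demand. \citet{ghosh2026} studies best-response dynamics in concave contests and Cournot games. Changes of variables are a familiar tool: see \citet{szidarovszky1997} for contests, \citet{ewerhart2014} for Cournot games, and \citet{sakos2023} for games with a hidden monotone structure. Our task is to find the exact power that works. Our one-topic proofs build on the share functions of \citet{cornes2005} and on the backward replies of \citet{selten1970} and \citet{novshek1985}. Our nonexistence examples exploit the opposite reactions of a large and a small player, as in weighted congestion games \citep{harks2012}.

\section{Modeling the Competition for All Scaling Rates}

\textbf{Human creators and GenAI.} We study the exclusive competition $\GEX$ of \citet{yao2024}. There are $n\ge2$ creators and $K\ge1$ topics. Creator $i$ chooses $\x_i\in\RR^K_{\ge0}$, and $s_k=\sum_ix_{ik}$ is the human content on topic $k$. GenAI adds $\alpha_ks_k^{\tilde\beta_k}$, and the traffic $\mu_ks_k^{\tilde\gamma_k}$ is divided in proportion to content. Here $\alpha_k,\mu_k>0$ and $\tilde\beta_k,\tilde\gamma_k\in[0,1]$. With $\beta_k=\tilde\beta_k-\tilde\gamma_k$ and $\gamma_k=1-\tilde\gamma_k$, the utilities are
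\begin{equation}
u_i(\x)=\sum_{k=1}^Kx_{ik}\,p_k(s_k)-c_i(\x_i),\qquad p_k(s)=\frac{\mu_k}{s^{\gamma_k}+\alpha_ks^{\beta_k}},
\end{equation}
where a term with $x_{ik}=0$ is zero. The full parameter range is $0\le\gamma_k\le1$ and $\gamma_k-1\le\beta_k\le\gamma_k$. We call $p_k$ the \emph{price} and $x_{ik}p_k(s_k)$ the \emph{revenue}. A pure Nash equilibrium (PNE) is a profile at which no creator can gain by changing her own strategy.

\medskip\noindent
\textbf{Costs.} Costs may differ across creators and need not be separable across topics.

\begin{definition}
Let $\brho\in[1,\infty)^K$. A cost $c_i$ is \emph{$\brho$-convex} if $c_i(\x_i)=C_i(\z_i)$, where $z_{ik}=x_{ik}^{\rho_k}$ and $C_i$ is convex and locally Lipschitz on $\RR^K_{\ge0}$. It is \emph{regular} if $C_i$ is also smooth and strictly increasing in each coordinate.
\end{definition}

The convex, twice differentiable costs of \citet{yao2024} are $\bm1$-convex. The cost $\sum_ka_{ik}x_{ik}^{\rho_k}$ is $\brho$-convex, and so is $a_i\|\x_i\|_q^{q'}$ for $q,q'\ge\max_k\rho_k$ (all coefficients being positive). A nondecreasing $\brho$-convex cost is $\brho'$-convex whenever $\bm1\le\brho'\le\brho$. In particular it is convex.

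\medskip\noindent
\textbf{Standing assumptions.} As in the original model, very large outputs do not pay:
\begin{itemize}
\item[(A1)] There is $M$ such that $u_i(\x_i,\x_{-i})<u_i(\bm0,\x_{-i})$ whenever $\x_i\notin[0,M]^K$.
\end{itemize}
Thus restricting strategies to $[0,M]^K$ does not change the set of PNE. We also set aside two degenerate corners:
\begin{itemize}
\item[(A2)] No topic has $\beta_k=\gamma_k=0$. If $\beta_k=1$, each $c_i$ is strictly increasing in $x_{ik}$.
\end{itemize}
Some such exclusion is needed for uniqueness even when $\bm\beta\geq\bm 0$. In the first corner the price is constant and may equal marginal cost on an interval. In the second, a creator with a flat cost may deter all entry with any output in an interval.

\section{Equilibria of the Exclusive Competition}

We first define the threshold.

\begin{definition}\label{def:thr}
Let $b=\max\{0,-\beta\}$. Set $\rho_n^*(\beta)=1+\kappa_n^*$, where $\kappa_n^*$ is the least $\kappa\in[b,\frac{1+b}2]$ such that
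\begin{equation}\label{eq:star}
4(\kappa-b)(1+bN)\bigl(\kappa-(1-\kappa)\,b\,nt\tau\bigr)\ \ge\ b^2(1+b-2\kappa)^2\,t(1-t)(t-\tau)^2
\end{equation}
for all $t\in[\frac1n,1)$. Here $\tau=\frac{1-t}{n-1}$ and $N=t^2+(n-1)\tau^2$.
\end{definition}

Since $nt\tau\le\frac12$, the left side of \eqref{eq:star} is at least $2b(\kappa-b)$. Since $t^3(1-t)\le\frac{27}{256}$, the right side is at most $\frac{27}{256}b^2(1-b)^2$. So \eqref{eq:star} holds at $\kappa=b+\frac{27}{512}b(1-b)^2$. It fails at $\kappa=b$ when $0<b<1$. Hence $\rho_n^*(\beta)=1$ for $\beta\ge0$, $\rho_n^*(-1)=2$, and
\begin{equation}\label{eq:bounds}
1-\beta<\rho_n^*(\beta)\le1-\beta+\tfrac{27}{512}|\beta|(1+\beta)^2\le1-\beta+\tfrac1{128}\qquad\text{for }-1<\beta<0.
\end{equation}

We call the game \emph{strictly monotone in $\z$} if
$\sum_i\langle\nabla_{\z_i}u_i(\z')-\nabla_{\z_i}u_i(\z),\z_i'-\z_i\rangle<0$
for all distinct profiles with positive coordinates. Where $C_i$ is not differentiable, any subgradient may be used.

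\begin{theorem}[Uniqueness on the whole range]\label{thm:main}
Consider any game $\GEX$ with $\bm\beta\in[-1,1]^K$ and $\brho$-convex costs. Suppose that $\rho_k\ge\rho_n^*(\beta_k)$ for every $k$, with strict inequality if $\beta_k=-1$. Then the game is strictly monotone in $\z$ and has a unique pure Nash equilibrium.
\end{theorem}

The case $\bm\beta\in[0,1]^K$, $\brho=\bm1$ is Theorem~1 of \citet{yao2024}, with (A2) made explicit. Extra curvature is required only on topics with $\beta_k<0$. Since $\rho_n^*(\beta)<2$ for $\beta>-1$, costs that are convex in the squared outputs suffice everywhere except at $(\tilde\beta,\tilde\gamma)=(0,1)$.

The proof is in Appendix~\ref{app:main}. The quadratic form that governs monotonicity is affine in the normalized first and second derivatives of the price. These always lie in a fixed polygon with at most four vertices, so only the vertices need checking. At the critical vertex, the worst market has one leader with share $t$ and $n-1$ equal followers, which gives \eqref{eq:star}.

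Although \eqref{eq:star} comes from a sufficient condition for uniqueness, it cannot be weakened.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $K\ge n$, and let all topics have the same parameters $(\alpha,\beta,\gamma,\mu)$ and the same exponent $\rho\geq1$. If the condition of Theorem~\ref{thm:main} fails, then there are increasing $\brho$-convex costs with at least two pure Nash equilibria.
\end{theorem}

The construction, in Appendix~\ref{app:sharp}, makes each creator the leader on a different topic. Existence alone has a simpler threshold, which is exact for every choice of the market parameters.

\begin{theorem}[Existence with several topics]\label{thm:exist}
Fix $n\ge2$, $K\ge2$, $(\bm\alpha,\bm\beta,\bm\gamma,\bm\mu)$ and $\brho$. A pure Nash equilibrium exists for all $\brho$-convex costs if and only if $\rho_k\ge1-\beta_k$ for every $k$. When this condition fails, there is a counterexample with regular costs.
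\end{theorem}

Theorem~\ref{thm:exist} is proved in Appendix~\ref{app:exist}. Nonexistence also occurs for the non-separable costs $a_i\|\x_i\|_1^q$ used in the simulations of \citet{yao2024}. These costs have no curvature when effort is moved between topics.

\begin{proposition}\label{prop:l1}
Let two creators compete on two identical topics with $\beta<0<\gamma$. For every $q>1$ there are $a_1,a_2>0$ such that the costs $a_i\|\x_i\|_1^q$ admit no pure Nash equilibrium.
\end{proposition}

In this example the weak creator wants to join the audience built by the strong one, who prefers to be alone. See Appendix~\ref{app:l1}.

\subsection{Equilibria of the 1-D Competition}

With one topic, both thresholds are lower in general. For $b=-\beta>0$, put
\begin{equation}\label{eq:k0}
e_0=\frac{b-\gamma+\sqrt{b^2+6b\gamma+\gamma^2}}4,\qquad\kappa_0=\frac{e_0}{1+e_0}\in(0,b).
\end{equation}
The number $e_0$ is the elasticity of the price at the point where $sp'(s)$ is largest.

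\begin{theorem}[One topic]\label{thm:1d}
Fix $K=1$, $n\ge2$, $\rho\geq1$ and $(\alpha,\beta,\gamma,\mu)$ with $\beta<0$.
\begin{enumerate}
\item A pure Nash equilibrium exists for all $\rho$-convex costs if and only if $\rho\ge1+\kappa_0$. When this condition fails, there is a counterexample with regular costs.
\item Exactly one pure Nash equilibrium exists for all $\rho$-convex costs if and only if $\rho>1-\beta$.
\end{enumerate}
\end{theorem}

At $\beta=-1$, for example, the thresholds are $4/3$ and $2$. Between the two thresholds a best response may jump. In Appendix~\ref{app:1d} we show that it can only jump upward, and only where all rivals would respond by producing more. Taking $\brho=\bm1$ in Theorems~\ref{thm:main}, \ref{thm:exist} and~\ref{thm:1d} shows that the original theorem cannot be extended without a further condition on costs.

\begin{corollary}
Fix $n\ge2$, $K\ge1$ and $(\bm\alpha,\bm\beta,\bm\gamma,\bm\mu)$. A pure Nash equilibrium exists for all smooth, strictly increasing, convex costs if and only if $\bm\beta\in[0,1]^K$.
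\end{corollary}

For the specific 1-D competition of \citet{yao2024}, however, existence needs no condition on the rates (Appendix~\ref{app:power}).

\begin{proposition}\label{prop:power}
Let $K=1$ and $c_i(x)=a_ix^\rho$ with $a_i>0$. A pure Nash equilibrium exists for every $\rho\ge1$ and every $\beta\in[-1,1]$.
\end{proposition}

When $\rho\le1-\beta$, this equilibrium may be the one in which nobody creates anything.

\section{Conclusion}

When audiences grow faster than GenAI learns, the stability of the market depends on the curvature of human costs. We have found the exact curvature needed for existence in every market. We have also found the exact curvature needed for uniqueness with one topic, and with an unrestricted number of topics. We have not determined the exact uniqueness threshold for a prescribed list of $K\geq2$ topics when $K<n$ or the topics differ. There, on each topic with $\beta_k<0$, the condition $\rho_k>1-\beta_k$ is necessary (use separable costs and Theorem~\ref{thm:1d}), and $\rho_k\ge1-\beta_k+\frac1{128}$ on all such topics is sufficient. The inclusive competition, in which creators may adopt GenAI themselves, is a separate question.

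\appendix

\section{Preliminary Lemmas}

When a single topic is under discussion we drop the index $k$ and write $\kappa=\rho-1$ and $b=\max\{0,-\beta\}$. Note that $b+\gamma\le1$. For $s>0$ define
\[
e(s)=\frac{sp'(s)}{p(s)}=-\frac{\gamma s^\gamma+\alpha\beta s^\beta}{s^\gamma+\alpha s^\beta},\qquad f(s)=\frac{s^2p''(s)}{p(s)},\qquad\delta(s)=-se'(s).
\]
Differentiation gives
\begin{equation}\label{eq:ef}
\delta=(-\beta-e)(e+\gamma)\ge0,\qquad f=e^2-e-\delta.
\end{equation}
If $\beta<\gamma$, then $\delta>0$ and $e$ decreases from $-\beta$ to $-\gamma$. In that case we write $S(\eta)$ for the point where $e=\eta$. If $\beta=\gamma$, then $e\equiv-\gamma$.

Let $r(x,y)=xp(x+y)$ be the revenue from output $x$ when the others produce $y$. If $\beta<1$, it is continuous on $\RR_{\ge0}^2$. If $\beta=1$, it equals $\frac\mu{1+\alpha}\cdot\frac x{x+y}$, which is continuous except at the origin and is lower semicontinuous. For $x>0$, put $s=x+y$ and $\sigma=x/s$. The marginal revenue with respect to $z=x^\rho$ is
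\[
F(x,y)=\frac{p(s)(1+e\sigma)}{\rho x^\kappa},
\]
which is positive when $y>0$. Its partial derivatives are
\begin{equation}\label{eq:HJ}
F_x=\frac{pH}{\rho x^\rho},\qquad F_y=\frac{pJ}{\rho x^\rho},\qquad\text{where}\quad J=e\sigma+f\sigma^2,\quad H=J+e\sigma-\kappa(1+e\sigma).
\end{equation}
Let $\bm F_i=(F_{ik})_k$ be the vector of creator $i$'s marginal revenues. Suppose $\z_i$ is a best response and $\bm F_i$ is finite there. Moving slightly toward any $\z_i'$ and using convexity of $C_i$ gives
\begin{equation}\label{eq:foc}
\langle\bm F_i,\z_i'-\z_i\rangle\le C_i(\z_i')-C_i(\z_i).
\end{equation}
That is, $\bm F_i$ is a subgradient of $C_i$ at $\z_i$.

\begin{lemma}\label{lem:active}
If $\rho>1$, a best response is positive on any topic where $y>0$. If $\rho>1-\beta$, it is positive on any topic where $y=0$.
\end{lemma}
\begin{proof}
Entering with output $\varepsilon$ costs $O(\varepsilon^\rho)$. It earns an amount of order $\varepsilon$ if $y>0$, and of order $\varepsilon^{1-\beta}$ if $y=0$.
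\end{proof}

\begin{lemma}\label{lem:concave}
\begin{enumerate}
\item If $\kappa\ge b$, then $r(x,y)$ is concave in $z=x^\rho$ for every $y\ge0$.
\item Let $0\le\kappa<b$ and $\kappa+\gamma>0$, and put $A=\max_sp(s)s^{-\kappa}$. Define $\tilde p(s)=As^\kappa$ for $s\le S(\kappa)$ and $\tilde p(s)=p(s)$ otherwise. Then $\tilde p\ge p$, and $x\tilde p(x+y)$ is concave in $z$. If $K=1$ and $x>0$ is a best response to $y$ with $x+y>S(\kappa)$, then it is the only best response to $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that $H\le-\delta\sigma^2$ whenever $-1\le e\le\kappa$. If $e<0$, then $H+\delta\sigma^2\le e\sigma(2-(1-e)\sigma)\le0$. If $0\le e\le\kappa$, then
\[
H+\delta\sigma^2=-(\kappa-e)(1+e\sigma)-e(1-\sigma)(1-\sigma+e\sigma)\le0.
\]
This proves the first part for $z>0$. It extends to $z=0$ because $r(0,y)=0\le r(0^+,y)$.

In the second part the maximum is attained at $S(\kappa)$, so $\tilde p$ is continuously differentiable on $(0,\infty)$ and has elasticity $\min\{e,\kappa\}$. The claim applies to both pieces. It gives concavity, and strict concavity where $x+y>S(\kappa)$. A best response in that region is therefore a strict local maximizer of $x\tilde p(x+y)-c_i(x)$, hence its unique global maximizer. Since $\tilde p\ge p$, there is no other best response.
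\end{proof}

\begin{lemma}\label{lem:limit}
Let $c_i^\ell\to c_i$ uniformly on $[0,M]^K$, with $c_i$ continuous, and let $0\le\varepsilon_\ell\to0$. Let $\x^\ell$ be a PNE of the game on this cube with revenues $r_k(x,y+\varepsilon_\ell)$ and costs $c_i^\ell$. Then every limit point $\x$ of $(\x^\ell)$ is a PNE of the game on the cube with revenues $r_k$ and costs $c_i$.
\end{lemma}
\begin{proof}
Pass to a subsequence converging to $\x$. Suppose that $s_k=0$ at $\x$ on a topic with $\beta_k=1$, and put $\mu'=\mu_k/(1+\alpha_k)$. Along a further subsequence, some fixed creator earns at most $\mu'/2$ on this topic. By producing a small fixed amount there, she would earn $\mu'-o(1)$ at an extra cost below $\mu'/4$. This is impossible, so all revenues are continuous at $\x$. Thus the equilibrium utilities converge to $u_i(\x)$. Lower semicontinuity of the revenue from any fixed deviation completes the proof.
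\end{proof}

We use the following result \citep[Theorem~1]{rosen1965}. A game has a PNE if its strategy sets are nonempty compact convex subsets of Euclidean spaces, and each utility is continuous and is concave in the player's own strategy.

\begin{lemma}\label{lem:exist}
Let $K\ge1$. If the costs are $\brho$-convex and $\rho_k\ge1-\beta_k$ for all $k$, a PNE exists.
\end{lemma}
\begin{proof}
Replace each revenue by $r_k(x,y+1/\ell)$. The utilities become continuous, and are concave in $\z_i$ by Lemma~\ref{lem:concave}. Apply Rosen's theorem on the cube in the variables $\z$, and then Lemma~\ref{lem:limit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Consider one topic, with shares $\sigma_i=x_i/s$ and marginal revenues $F_i=F(x_i,s-x_i)$. Let the outputs move with velocity $\dot x_i=h_i$, and put $\bar h=\sum_ih_i$. Then $\dot z_i=\rho x_i^\kappa h_i$, and
\begin{equation}\label{eq:deriv}
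\sum_i\dot z_i\dot F_i=\sum_ih_i\Bigl[p'h_i+(p'+x_ip'')\bar h-\kappa\,\frac{p+x_ip'}{x_i}\,h_i\Bigr]=-\frac ps\,Q,
\end{equation}
where
\begin{equation}\label{eq:Q}
Q=\kappa\sum_i\Bigl(\frac1{\sigma_i}+e\Bigr)h_i^2-e\sum_ih_i^2-\bar h\sum_i(e+f\sigma_i)h_i.
\end{equation}
If $\kappa>0$ we require all shares to be positive. If $\kappa=0$ the first sum is absent and zero shares are allowed. We now regard $(e,f)$ as free variables. Then $Q$ is affine in $(e,f)$, and is nondecreasing in $\kappa$ when $e\ge-1$.

\begin{lemma}\label{lem:vertex}
Let $0<b\le\kappa\le1$ and $(e,f)=(b,b^2-b)$. Then $Q\ge0$ for all positive share vectors and all $h\in\RR^n$ if and only if \eqref{eq:star} holds for all $t\in[\frac1n,1)$.
\end{lemma}
\begin{proof}
Write $h_i=\sigma_iv_i$. Then
\[
Q=\sum_i\sigma_i\bigl[D(\sigma_i)v_i^2-L(\sigma_i)\bar hv_i\bigr],\qquad D(\sigma)=\kappa-(1-\kappa)b\sigma,\qquad L(\sigma)=b-b(1-b)\sigma,
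\]
and $D>0$ on $[0,1]$. For $\bm\sigma^t=(t,\tau,\dots,\tau)$ and $v=(\bar h+(1-t)w,\ \bar h-tw,\dots,\bar h-tw)$, expansion gives
\begin{equation}\label{eq:binary}
\begin{split}
Q={}&(\kappa-b)(1+bN)\,\bar h^2-b(1+b-2\kappa)\,t(1-t)(t-\tau)\,\bar hw\\
&+t(1-t)\bigl(\kappa-(1-\kappa)b\,nt\tau\bigr)w^2.
\end{split}
\end{equation}
The coefficient of $w^2$ is positive, so this binary form is nonnegative exactly when \eqref{eq:star} holds. This proves necessity.

For sufficiency, take any $\bm\sigma$ and $v$. The case $\bar h=0$ is clear, so assume $\bar h=1$. As $t$ runs over $[\frac1n,1)$, $N$ increases from $\frac1n$ to $1$. Choose $t$ with $N=\sum_i\sigma_i^2$. The Cauchy--Schwarz inequality gives $N\ge\sigma_j^2+(1-\sigma_j)^2/(n-1)$ for each $j$, so every $\sigma_j\le t$.

Minimize the strictly convex function $\sum_i\sigma^t_i[D(\sigma^t_i)v_i^2-L(\sigma^t_i)v_i]$ subject to $\sum_i\sigma_i^tv_i=1$. By symmetry the last $n-1$ coordinates of the minimizer are equal, so the minimum is nonnegative by \eqref{eq:binary}. Let $\lambda$ be the Lagrange multiplier, and put
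\[
\psi(\sigma)=\frac{\sigma(L(\sigma)+\lambda)^2}{4D(\sigma)}.
\]
The minimum equals $\lambda-\sum_i\psi(\sigma_i^t)$. For the given $\bm\sigma$ and $v$, completing squares yields
\[
Q=\lambda+\sum_i\sigma_i\bigl[D(\sigma_i)v_i^2-(L(\sigma_i)+\lambda)v_i\bigr]\ge\lambda-\sum_i\psi(\sigma_i).
\]
It remains to show that $\sum_i\psi(\sigma_i)\le\sum_i\psi(\sigma_i^t)$. This is an instance of the equal variable principle \citep{cirtoaje2007}, and we include the short argument.

First, $\psi'''\ge0$ on $[0,1]$. Indeed, if $\kappa<1$, polynomial division writes $\psi$ as a quadratic plus $B/D$, where $B\ge0$ because the root of $D$ is positive, and $(1/D)'''>0$. If $\kappa=1$, then $\psi'''$ is a nonnegative constant. If $t=\frac1n$, then $\bm\sigma=\bm\sigma^t$ and we are done. Otherwise let $P$ be the quadratic that agrees with $\psi$ at $t$, and to first order at $\tau$. For $\sigma\in[0,t]$ there is $\xi\in[0,t]$ with
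\[
\psi(\sigma)-P(\sigma)=\tfrac16\psi'''(\xi)(\sigma-\tau)^2(\sigma-t)\le0.
\]
The vectors $\bm\sigma$ and $\bm\sigma^t$ have the same sum and the same sum of squares. Hence $\sum_i\psi(\sigma_i)\le\sum_iP(\sigma_i)=\sum_iP(\sigma_i^t)=\sum_i\psi(\sigma_i^t)$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\kappa\ge\kappa_n^*$, $s>0$ and $h\ne0$. If $\beta=1$, assume that every $\sigma_i<1$. Then $Q>0$ at $(e(s),f(s))$.
\end{lemma}
\begin{proof}
Fix $\bm\sigma$ and $h$. We evaluate $Q$ at the four points
\[
V_1=(b,b^2-b),\qquad V_2=(-1,2),\qquad V_3=(-1,0),\qquad V_4=(0,-2b).
\]
Dropping the first sum in \eqref{eq:Q} gives
\[
Q(V_2)\ge\sum_i(1-\sigma_i)h_i^2+\sum_i\sigma_i(\bar h-h_i)^2\ge0,\qquad Q(V_3)\ge\sum_ih_i^2+\bar h^2>0.
\]
These are the two forms used by \citet{yao2024}. If $b=0$, then $V_1=V_4=(0,0)$, where $Q\ge0$. If $b>0$, then $Q(V_1)\ge0$ by Lemma~\ref{lem:vertex} and monotonicity in $\kappa$. Moreover
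\[
\bar h\sum_i\sigma_ih_i\ge-\frac14\Bigl(\bar h-\sum_i\sigma_ih_i\Bigr)^2\ge-\frac14\Bigl(\sum_i|h_i|\Bigr)^2\ge-\frac14\sum_i\frac{h_i^2}{\sigma_i},
\]
so $Q(V_4)\ge(\kappa-b/2)\sum_ih_i^2/\sigma_i\ge0$. Being affine, $Q$ is nonnegative on the convex hull $\Pi$ of the four points. Since $Q(V_3)>0$, it is positive in the interior of $\Pi$.

If $\beta=1$, then $(e(s),f(s))=V_2$, and the bound above is strict. If $\beta<1$, then $-1<e<b$ by (A2). We check that $(e,f)$ is interior to $\Pi$.
\begin{itemize}
\item It lies strictly below the segment $V_2V_1$, because $f\le e^2-e$ and this segment is a chord of that parabola.
\item If $e\le0$, then $\delta\le(b-e)(1+e)$ gives $f\ge2e^2-b(1+e)>-2b(1+e)$. So it lies strictly above $V_3V_4$.
\item If $e>0$, then $\beta=-b$ and $2e+\gamma<2$, so
\[
f=-e(1-b)-(b-e)(2e+\gamma)>-e(1-b)-2(b-e).
\]
So it lies strictly above $V_4V_1$.\qedhere
\end{itemize}
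\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\z,\z'$ be profiles with positive coordinates that differ on topic $k$. Integrate \eqref{eq:deriv} along the straight segment from $\z$ to $\z'$. Lemma~\ref{lem:Q} gives
\begin{equation}\label{eq:mono}
\sum_i(z_{ik}'-z_{ik})\bigl(F_{ik}(\z')-F_{ik}(\z)\bigr)<0.
\end{equation}
Summing over topics and using convexity of the $C_i$ proves strict monotonicity.

A PNE exists by Lemma~\ref{lem:exist}. Let $\z,\z'$ be two PNE. They may have zero coordinates, so we check that their marginal revenues are finite and that \eqref{eq:mono} still holds on each topic where they differ.
\begin{itemize}
\item If $\rho_k>1$, the hypothesis and \eqref{eq:bounds} give $\rho_k>1-\beta_k$. All outputs on the topic are then positive by Lemma~\ref{lem:active}.
\item If $\rho_k=1$ and $\beta_k>0$, then $s_k>0$ at both equilibria by Lemma~\ref{lem:active}, hence along the segment. If $\beta_k=1$, at least two creators are active at each equilibrium, since a lone creator could cut her output and cost without losing revenue. So Lemma~\ref{lem:Q} applies along the segment.
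\item If $\rho_k=1$ and $\beta_k=0$, then $F_{ik}=p(1+e\sigma_i)$ extends continuously to $s_k=0$. Its value there is $\mu_k/\alpha_k$, the right derivative of the revenue. Also $s_k>0$ in the interior of the segment, which suffices.
\end{itemize}
These cases are exhaustive. Adding \eqref{eq:foc} at the two equilibria gives $\langle\bm F_i(\z')-\bm F_i(\z),\z_i'-\z_i\rangle\ge0$ for every $i$. By \eqref{eq:mono}, $\z=\z'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

We begin with an example on one topic.

\begin{lemma}\label{lem:two}
Let $K=1$ and $b=-\beta>0$. The costs $c_i(x)=(\mu/\alpha)x^{1+b}$ admit at least two PNE.
\end{lemma}
\begin{proof}
Since $p(s)<(\mu/\alpha)s^b$, the zero profile is a PNE. By Lemma~\ref{lem:concave}, the profile $x_i=s/n$ is a PNE if it satisfies the first-order condition
\[
p(s)s^{-b}\,n^b\bigl(1+e(s)/n\bigr)=(1+b)\mu/\alpha.
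\]
The left side tends to $0$ as $s\to\infty$, and to $n^b(1+b/n)\mu/\alpha$ as $s\to0$. The latter exceeds the right side, because $\sigma^{-b}(1+b\sigma)$ is strictly decreasing on $(0,1]$. So a solution $s>0$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The condition can fail only if $b>0$. Increasing $\brho$-convex costs remain so when $\brho$ is lowered, so we may assume $\kappa\ge b$. If $b=1$, then $\kappa=1$, and we use the sum over topics of the costs in Lemma~\ref{lem:two}.

Otherwise $b\le\kappa<\kappa_n^*$. Lemma~\ref{lem:vertex} gives positive shares and a direction with $Q(V_1)<0$. As $s\to0$ we have $(e(s),f(s))\to V_1$, so $Q<0$ for some $s>0$. By \eqref{eq:deriv} there are nearby one-topic profiles $\zeta,\zeta'\in(0,\infty)^n$, in the variables $z$, with
\[
\Delta:=\sum_j(\zeta_j'-\zeta_j)\bigl(F_j(\zeta')-F_j(\zeta)\bigr)>0.
\]
For $k\le n$, set $z_{ik}=\zeta_{i+k}$ and $z_{ik}'=\zeta_{i+k}'$, with indices modulo $n$. For $k>n$, set $z_{ik}=z_{ik}'=1$. Put $\bm g_i=\bm F_i(\z')-\bm F_i(\z)$. Each creator takes each role exactly once, so $\langle\bm g_i,\z_i'-\z_i\rangle=\Delta>0$.

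Choose a smooth convex $\Psi_i:\RR\to\RR$ with $0\le\Psi_i'\le1$, $\Psi_i'(\langle\bm g_i,\z_i\rangle)=0$ and $\Psi_i'(\langle\bm g_i,\z_i'\rangle)=1$. Define
\[
C_i(\bm w)=\langle\bm F_i(\z),\bm w\rangle+\Psi_i(\langle\bm g_i,\bm w\rangle).
\]
This function is convex, and its gradient is always a convex combination of the positive vectors $\bm F_i(\z)$ and $\bm F_i(\z')$. So the cost is increasing, and (A1) holds because $\rho>1$ and $p$ is bounded. The gradient equals $\bm F_i(\z)$ at $\z_i$ and $\bm F_i(\z')$ at $\z_i'$. Utilities are concave in the own variables by Lemma~\ref{lem:concave}, so both $\z$ and $\z'$ are PNE.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

Sufficiency is Lemma~\ref{lem:exist}. For necessity we embed matching pennies in the game.

\begin{lemma}\label{lem:pennies}
Let $K\ge1$, let $\z^0$ have positive coordinates, and let $\bm d_1,\bm d_2\in\RR_{\ge0}^K\setminus\{\bm0\}$. Let $W_i(t_1,t_2)$ be the total revenue of creator $i$ at $(\z_1^0+t_1\bm d_1,\z_2^0+t_2\bm d_2,\z_3^0,\dots,\z_n^0)$. Suppose that at $(0,0)$,
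\[
\partial_{11}W_1>0\qquad\text{and}\qquad\partial_{12}W_1\cdot\partial_{12}W_2<0.
\]
Then some regular $\brho$-convex costs satisfying (A1) admit no PNE.
\end{lemma}
\begin{proof}
\emph{A small game.} Choose $\varepsilon_1>0$ so that both inequalities hold on $[0,\varepsilon_1]^2$. Choose $\lambda_2$ strictly between $\partial_2W_2(0,0)$ and $\partial_2W_2(\varepsilon_1,0)$. Choose $\varepsilon_2\in(0,\varepsilon_1]$ so that $\partial_2W_2\ne\lambda_2$ on $\{0,\varepsilon_1\}\times[0,\varepsilon_2]$. Finally choose $\lambda_1$ strictly between the values of $(W_1(\varepsilon_1,t_2)-W_1(0,t_2))/\varepsilon_1$ at $t_2=0$ and $t_2=\varepsilon_2$. Both $\lambda_i$ are positive.

Consider the two-player game with $t_i\in[0,\varepsilon_i]$ and payoffs $W_i-\lambda_it_i$. By strict convexity, every best response of player 1 is an endpoint. Against an endpoint, each player has a unique best response, which is an endpoint. The player with the positive cross derivative matches the other's choice of low or high, and the other player does the opposite. So this game has no PNE.

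\emph{Embedding.} For $i\ge3$ put $\varepsilon_i=\lambda_i=0$ and $\bm d_i=\bm0$. Choose $\Lambda$ such that $F_{ik}\le\Lambda-1$ whenever $z_{ik}\ge z_{ik}^0$, whatever the others produce. This is possible because $p_k$ is bounded on each interval $[x,\infty)$ with $x>0$. For $\bm w\in\RR^K$ define
\[
C_i(\bm w)=\min_{0\le t\le\varepsilon_i}\Bigl\{\lambda_it+\Lambda\sum_k\max\{0,\ w_k-z_{ik}^0-td_{ik}\}\Bigr\}.
\]
This function is convex, nondecreasing and Lipschitz. On $\RR^K_{\geq0}$ it is at least $\Lambda\|\bm w\|_1-O(1)$, while revenue is at most $(\Lambda-1)\|\bm w\|_1+O(1)$. So (A1) holds.

Suppose $\z$ is a PNE, and let $t_i$ attain the minimum in $C_i(\z_i)$. Raising $z_{ik}$ up to $z_{ik}^0+t_id_{ik}$ costs nothing. Hence no coordinate of $\z$ is zero. Every revenue is then strictly increasing in own output, so $z_{ik}\ge z_{ik}^0+t_id_{ik}$. Removing any excess saves at least $\Lambda$ per unit and loses at most $\Lambda-1$. Therefore $\z_i=\z_i^0+t_i\bm d_i$, at cost $\lambda_it_i$. Any other point $\z_i^0+t\bm d_i$ with $t\in[0,\varepsilon_i]$ costs at most $\lambda_it$. So $(t_1,t_2)$ is a PNE of the small game, a contradiction.

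\emph{Smoothing.} Convolve $C_i$ with a smooth probability density supported in the ball of radius $1/\ell$, and add $\ell^{-1}\sum_kw_k$. The resulting costs are regular, satisfy (A1) with a common $M$, and converge uniformly on the cube. By Lemma~\ref{lem:limit} they admit no PNE for large $\ell$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:exist}]
Suppose $\rho_1<1-\beta_1$. On topic 1, $H\to(b-\kappa)(1+b)>0$ as $s\to0$ and $\sigma\to1$. Choose positive outputs on this topic with $H>0$ for creator 1.

On topic 2, we claim that $e(e+f)<0$ for large $s$. If $\gamma>0$, then $e\to-\gamma$ and $e+f=e^2-\delta\to\gamma^2$. If $\gamma=0$, then $b>0$ by (A2), $e$ decreases to $0$, and $e+f=e(2e-b)$. This proves the claim. Fix such an $s$, give creator 1 a share close to $1$, and give the others small positive shares. Then $J=\sigma(e+f\sigma)$ has opposite signs for creators 1 and 2.

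Choose any positive outputs on the remaining topics. Take $\bm d_1=(1,\eta,0,\dots,0)$ and $\bm d_2=(0,1,0,\dots,0)$. By \eqref{eq:HJ}, $\partial_{11}W_1>0$ for small $\eta>0$, and $\partial_{12}W_i$ has the sign of creator $i$'s value of $J$ on topic 2. Lemma~\ref{lem:pennies} applies.
\end{proof}

\section{Proof of Proposition~\ref{prop:l1}}\label{app:l1}

The price has a unique maximum $\hat p$, at $\hat s=S(0)$. Choose $a_1$ with $qa_1\hat s^{q-1}=\hat p$. Then
\[
u_1\le\hat p\|\x_1\|_1-a_1\|\x_1\|_1^q\le U:=\hat p\hat s-a_1\hat s^q.
\]
We have $u_1=U$ exactly when $\|\x_1\|_1=\hat s$ and every topic used by creator 1 has total $\hat s$.

Suppose that PNE exist along a sequence $a_2\to\infty$. Since $u_2\ge0$, we have $\x_2\to\bm0$. Every limit point of $\x_1$ is a best response to $\bm0$. Passing to a subsequence and using symmetry, we may assume $\x_1\to(\hat s,0)$. Creator 2's marginal revenue per unit of output then tends to $\hat p$ on topic 1 and to $0$ on topic 2. Her marginal cost is the same on both topics and vanishes at $\bm0$. So eventually $x_{22}=0<x_{21}$.

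Creator 1 can now obtain $U$ by playing $(0,\hat s)$, so she obtains $U$ at the equilibrium. As $x_{11}>0$, this forces $x_{11}+x_{21}=\hat s=x_{11}+x_{12}$. She therefore also uses topic 2, where the total is $x_{12}=x_{21}<\hat s$. This is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:1d}}\label{app:1d}

Throughout, $K=1$ and $b=-\beta>0$. By \eqref{eq:ef},
\[
e+f=e^2-\delta=\chi(e):=2e^2+(\gamma-b)e-b\gamma.
\]
The larger root of $\chi$ is $e_0$, and the smaller root is nonpositive. Put $m=\chi'(e_0)=4e_0+\gamma-b=\sqrt{(b+\gamma)^2+4b\gamma}$. From $b+\gamma\le1$, $\chi(b)>0$ and $e_0^2=(b-e_0)(e_0+\gamma)\le\frac14$ we obtain
\begin{equation}\label{eq:consts}
\tfrac b2\le e_0<b,\qquad e_0\le\tfrac12,\qquad\kappa_0\le\tfrac13,\qquad m\le\sqrt2,\qquad b\gamma\le\tfrac14.
\end{equation}
Where $e>0$, define
\[
\omega=-\frac fe=1-e+\frac\delta e=1+b-\gamma-2e+\frac{b\gamma}e,\qquad T(s)=\frac s{\omega(s)}.
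\]
The function $\omega$ is positive and increasing in $s$, and equals $1$ at $s_0:=S(e_0)$. Since $J=e\sigma(1-\sigma\omega)$, in this region $J>0$ exactly when $x<T(s)$. Put $s_1=S(\kappa_0)>s_0$.

\begin{lemma}\label{lem:T}
We have $s_1<3s_0$, and $T(s)\ge\min\{s,s_0\}$ for $0<s\le s_1$.
\end{lemma}
\begin{proof}
For $e\in[\kappa_0,e_0]$ we have $\chi(e)\le0$, that is, $\delta\ge e^2$. Hence
\[
\log\frac{s_1}{s_0}=\int_{\kappa_0}^{e_0}\frac{de}\delta\le\frac1{\kappa_0}-\frac1{e_0}=1<\log3.
\]
For $s\le s_0$ we have $\omega\le1$, so $T(s)\ge s$. On $[s_0,s_1]$,
\[
\frac{b\gamma}e\le\frac{b\gamma}{\kappa_0}=\frac{b\gamma}{e_0}+b\gamma\le2e_0+\gamma-b+\frac14.
\]
By \eqref{eq:consts}, this gives $2e+b\gamma/e\le m+\frac14<\frac53$ and $\delta/e=b-\gamma-e+b\gamma/e\le\frac54-e$. Using $e\le\frac12$, we get
\[
s\omega'=\frac\delta e\Bigl(2e+\frac{b\gamma}e\Bigr)\le\frac\delta e+\frac23\Bigl(\frac54-e\Bigr)\le\frac\delta e+1-e=\omega.
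\]
So $T$ is nondecreasing on $[s_0,s_1]$, and $T(s_0)=s_0$.
\end{proof}

For the next two lemmas let $\kappa_0\le\kappa<b$. Since $\kappa_0=(1-\kappa_0)e_0$, \eqref{eq:HJ} gives
\begin{equation}\label{eq:HleJ}
H\le J+(1-\kappa_0)(e\sigma-e_0).
\end{equation}
Fix a creator, and let $B(y)\subset[0,M]$ be her set of best responses to $y$. It is nonempty and compact, and $B$ has a closed graph. By Lemma~\ref{lem:active}, $0\notin B(y)$ for $y>0$.

\begin{lemma}\label{lem:jump}
Let $y>0$, and let $x<x'$ both belong to $B(y)$. Then:
\begin{enumerate}
\item $r_y(x,y)<r_y(x',y)$;
\item $e(s)>0$ and $y<T(s)$ for every $s\in[x+y,x'+y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:concave}, $x'+y\le S(\kappa)\le s_1$, so $e>0$ on the interval. Indifference and \eqref{eq:foc} give $r(x',y)-r(x,y)\le F(x',y)(x'^\rho-x^\rho)$. After integration by parts this reads $\int_x^{x'}(t^\rho-x^\rho)F_x(t,y)\,dt\ge0$. Equivalently,
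\begin{equation}\label{eq:int}
\int_x^{x'}w(t)\,\frac{pH}t\,dt\ge0,\qquad w(t)=t\bigl(1-(x/t)^\rho\bigr),
\end{equation}
where $p$ and $H$ are evaluated at own output $t$. The weight $w$ is nonnegative and strictly increasing.

\emph{Part 1.} By convexity, $\chi(e)\ge m(e-e_0)$. Since $J=e\sigma(1-\sigma)+\sigma^2\chi(e)$, we have
\[
J-m(e\sigma-e_0)\ge(1-\sigma)\Bigl[e\sigma+m\bigl(e_0(1+\sigma)-e\sigma\bigr)\Bigr]>0,
\]
where we used $0<e\le2e_0$ and $0<\sigma<1$. With \eqref{eq:HleJ}, this gives $H<\bigl(1+\frac{1-\kappa_0}m\bigr)J$. As $r_{xy}(t,y)=pJ/t$, \eqref{eq:int} implies $\int_x^{x'}w\,r_{xy}\,dt>0$.

The product $\sigma\omega$ increases with $t$. So there is $\hat t\in[x,x']$ with $r_{xy}\ge0$ on $(x,\hat t)$ and $r_{xy}\le0$ on $(\hat t,x')$. Therefore
\[
0<\int_x^{x'}w\,r_{xy}\,dt\le w(\hat t)\int_x^{x'}r_{xy}\,dt=w(\hat t)\bigl(r_y(x',y)-r_y(x,y)\bigr).
\]

\emph{Part 2.} By Lemma~\ref{lem:T} it suffices to show $y<s_0$. Suppose $y\ge s_0$. Then throughout the interval $0<e<e_0$, $f<-e$, and $1-\sigma=y/s\ge s_0/s_1>\frac13\ge\kappa_0$. Thus \eqref{eq:HleJ} gives
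\[
H\le e\sigma(2-\kappa_0-\sigma)-(1-\kappa_0)e_0\le e_0(1-\sigma)(\sigma-1+\kappa_0)<0.
\]
This contradicts \eqref{eq:int}.
\end{proof}

\begin{lemma}\label{lem:order}
The intervals $\Gamma(y)=[y+\min B(y),\ y+\max B(y)]$, for $y>0$, are disjoint and increase with $y$. Their union is $(\underline s,\infty)$ for some $\underline s\in B(0)$.
\end{lemma}
\begin{proof}
If $x_1\in B(y_1)$ and $x_2\in B(y_2)$, adding the two optimality conditions gives
\begin{equation}\label{eq:reveal}
r(x_2,y_2)-r(x_2,y_1)\ge r(x_1,y_2)-r(x_1,y_1).
\end{equation}
Fix $y_1=y>0$, divide by $y_2-y$, and let $y_2\downarrow y$. Every limit point of $x_2$ maximizes $r_y(\cdot,y)$ over $B(y)$. By Lemma~\ref{lem:jump}, $B(y_2)$ therefore converges to $\max B(y)$. In the same way, $B(y_2)$ converges to $\min B(y)$ as $y_2\uparrow y$.

Next fix $(x,y)$ with $x,y>0$. Take two points $(x_1,y_1),(x_2,y_2)$ of the graph of $B$ in a sufficiently small square around $(x,y)$, with $y_1<y_2$. We claim that $x_1+y_1<x_2+y_2$.
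\begin{itemize}
\item If $J>0$ at $(x,y)$, then $r_{xy}>0$ on the square, and \eqref{eq:reveal} gives $x_1\le x_2$.
\item If $J\le0$ at $(x,y)$, then $e\le0$ or $\omega\ge1/\sigma>1$. Either way $e\sigma<e_0$, so $H<J\le0$ by \eqref{eq:HleJ}. Thus $F_x<0$ and $F_x<F_y$ on the square. Suppose $x_2+y_2\le x_1+y_1$. The derivative of $F$ along the segment from the first point to the second is
\[
(x_2+y_2-x_1-y_1)F_x+(y_2-y_1)(F_y-F_x)>0.
\]
So $F(x_2,y_2)>F(x_1,y_1)$, although $x_2<x_1$. This contradicts \eqref{eq:foc}, because subgradients of a convex function are nondecreasing.
\end{itemize}
Let $\xi$ be any selection from $B$. By the claim and the one-sided limits, $y'+\xi(y')$ lies above $\Gamma(y)$ for $y'$ slightly above $y$, and below $\Gamma(y)$ for $y'$ slightly below $y$. A function that is strictly increasing at each point of an interval is strictly increasing on it. So the intervals $\Gamma(y)$ are disjoint and ordered. The one-sided limits show that they leave no gaps. As $y\downarrow0$ they converge to a point $\underline s$, which lies in $B(0)$ because the graph is closed.
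\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
\emph{Part 1, sufficiency.} By Lemma~\ref{lem:exist} we may assume $\kappa_0\le\kappa<b$. For each creator define $Y_i(s)=y$ for $s\in\Gamma_i(y)$, and $Y_i(\underline s_i)=0$. By Lemma~\ref{lem:order}, $Y_i$ is a nondecreasing map from $[\underline s_i,\infty)$ onto $[0,\infty)$, so it is continuous. Put
\[
X_i(s)=s-Y_i(s)\in[0,M],\qquad\Phi(s)=\sum_iX_i(s)-s\quad\text{for }s\ge\max_i\underline s_i.
\]
At the left endpoint some $X_i(s)=s$, so $\Phi\ge0$ there. Also $\Phi\to-\infty$. Hence $\Phi$ has a largest zero $s^*$, and $\Phi<0$ to its right. At $s^*$ we have $Y_i(s^*)=\sum_{j\ne i}X_j(s^*)$. It therefore suffices to show that $X_i(s^*)\in B_i(Y_i(s^*))$ for every $i$.

Suppose this fails for some $i$. Then $y=Y_i(s^*)>0$ and $s^*$ is interior to $\Gamma_i(y)$. In particular, $X_i(s)-s$ is constant near $s^*$. We claim that for each $j\ne i$,
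\begin{equation}\label{eq:right}
X_j(s)\ge X_j(s^*)\qquad\text{for all $s>s^*$ close to $s^*$}.
\end{equation}
Write $x_j=X_j(s^*)$ and $y_j=Y_j(s^*)$. Then $y_j\ge X_i(s^*)>0$, and $0<x_j\le y<T(s^*)$ by Lemma~\ref{lem:jump}. So $r_{xy}>0$ near $(x_j,y_j)$.

If $x_j<\max B_j(y_j)$, then $Y_j$ is constant just to the right of $s^*$, and \eqref{eq:right} is clear. Otherwise $y':=Y_j(s)>y_j$ for $s>s^*$. As $s\downarrow s^*$, we have $y'\to y_j$ and $\min B_j(y')\to x_j$, by the one-sided limits in the proof of Lemma~\ref{lem:order}. Then \eqref{eq:reveal} gives $x_j\le\min B_j(y')\le X_j(s)$. This proves \eqref{eq:right}. Summing over creators, $\Phi(s)\ge0$ for some $s>s^*$, a contradiction.

\emph{Part 1, necessity.} Let $\kappa<\kappa_0$. At $s=s_0$ and $\sigma=1$ we have $J=0$ and $H=e_0-\kappa(1+e_0)>0$. Take $s$ slightly larger than $s_0$, so that $e>0$ and, at $\sigma=1$, $J<0<H$. Give creator 1 a share close to $1$, and the others small positive shares. Then $J<0<H$ for creator 1, and $J>0$ for creator 2. Apply Lemma~\ref{lem:pennies} with $d_1=d_2=1$.

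\emph{Part 2.} If $\kappa\le b$, the costs of Lemma~\ref{lem:two} are $\rho$-convex and admit two PNE. Let $\kappa>b$. A PNE exists, and all its outputs are positive, by Lemmas~\ref{lem:exist} and~\ref{lem:active}. Write
\[
\rho F=p(s)s^{-\kappa}\cdot\sigma^{-\kappa}\bigl(1+e(s)\sigma\bigr).
\]
Since $e$ is decreasing and $-1<e<\kappa$, this expression is strictly decreasing in $s$ and in $\sigma$. Suppose $\x\ne\x'$ are PNE with totals $s\le s'$. Some creator has $\sigma_i'\ge\sigma_i$ and $x_i'>x_i$. Her marginal revenue $F$ is strictly smaller at $\x'$ than at $\x$, which contradicts \eqref{eq:foc}.
\end{proof}

\section{Proof of Proposition~\ref{prop:power}}\label{app:power}

By Lemma~\ref{lem:exist} we may assume $0\le\kappa<b$. If $\kappa=\gamma=0$, then $p$ increases to $\mu$, so (A1) forces every $a_i\ge\mu$, and the zero profile is a PNE.

Otherwise replace $p$ by the price $\tilde p$ of Lemma~\ref{lem:concave}. The new game satisfies (A1) with the bound $\max\{M,S(\kappa)\}$. Its utilities are continuous and concave in $z_i$, so it has a PNE $\x$ by Rosen's theorem. Let $s$ be its total. If $s=0$ or $s\ge S(\kappa)$, the two games have the same utilities at $\x$, and deviations pay no more in the original game. So $\x$ is a PNE of the original game.

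If $0<s<S(\kappa)$, no creator gains by increasing her output in the new game. With the convention $0^0=1$, this gives
\[
A(1+\kappa\sigma_i)\le(1+\kappa)a_i\sigma_i^\kappa\le a_i(1+\kappa\sigma_i),
\]
where the last step uses $\sigma^\kappa\le1-\kappa(1-\sigma)$. Hence $a_i\ge A$, and $xp(x)\le Ax^\rho\le a_ix^\rho$ for all $i$ and $x$. So the zero profile is a PNE of the original game.\qed

\end{document}
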